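\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\Hom}{Hom}

\title{Nine planes in a four-dimensional quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manivel's cousin of the Segre cubic is the Fano fourfold obtained by blowing up a four-dimensional quadric along five general planes of one family. We show that the blow-up along $s$ such planes is of Fano type for $s\le 9$, and is not a Mori dream space for $s\ge 10$. More generally, for every $n\ge 4$, the blow-up of $G(2,n)$ along $s$ general copies of $G(2,n-1)$ is a Mori dream space exactly when $s\le 2n+1$. In the boundary case it has a smooth weak Fano model, carrying an analogue of the Geiser involution.
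\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety $X$ is of \emph{Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. It is then a Mori dream space \cite[Corollary 1.3.2]{bchm}, and in particular its pseudoeffective cone is polyhedral. For blow-ups of projective spaces at very general points, the Mori dream range was found by Mukai and by Castravet and Tevelev \cite{mukai,ct}, and it coincides with the Fano type range \cite{am}. Much less is known when the centres have positive dimension.

Manivel proved that a certain Fano fourfold of Picard number six, related to the Segre cubic, is obtained from the quadric $\QQ^4\simeq G(2,4)$ by blowing up five general planes of one family \cite{manivel}; it is also a quiver moduli space \cite{br}. Casagrande asked whether six, seven or eight planes still give a Fano fourfold \cite[Question 11.5]{casagrande}. Masamura showed that the limit is seven, and more generally that for $n\ge 4$ the blow-up of $G(2,n)$ along $s$ general copies of $G(2,n-1)$ is Fano if and only if $s\le 2n-1$ \cite{masamura}. His argument also shows that the anticanonical class is nef for $s=2n$. The parallel question for cubic fourfolds was answered by Secci \cite{secci}. In this note we go beyond the Fano range, and treat all the values of $s$.

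\medskip\noindent {\bf Theorem.} {\it
Let $n\ge 4$, and let $X_s$ be the successive blow-up of $G(2,n)$ along $s$ general sub-Grassmannians $G(2,n-1)$. The following are equivalent:
\begin{enumerate}
\item $s\le 2n+1$;
\item $X_s$ is of Fano type;
\item $X_s$ is a Mori dream space;
\item the pseudoeffective cone of $X_s$ is polyhedral;
\item $-K_{X_s}$ is pseudoeffective.
\end{enumerate}
In particular, the blow-up of $\QQ^4$ along $s$ general planes of one family has these properties exactly when $s\le 9$.}

\medskip
In both directions, \emph{general} refers to a Zariski open set of configurations: there is no need to remove countably many subvarieties. The hypothesis $n\ge 4$ is necessary, since for $n=3$ one blows up points in $\PP^2$ and the bound is eight.

In section 3 we use the Gale transform (for which, and for its relation to determinantal varieties, see \cite{ep}) to construct a small modification of $X_{2n+1}$ which is smooth and weak Fano. For $n=4$ its anticanonical model is a linear section of the double quintic symmetroid of Hosono and Takagi \cite{ht}.

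The remaining sections deal with $s\ge 2n+2$. We find a rational fibration whose generic fibre is a plane blown up at ten points, and control these points by a specialization in which they come from a twisted cubic meeting a cubic surface. The final obstruction is a genus one curve with non-torsion normal bundle, as in the work of Castravet, Laface, Tevelev and Ugaglia \cite{cltu}. As a by-product, for $m\ge 4$ the blow-up of $\PP^m$ along $s$ general linear subspaces of codimension two is a Mori dream space exactly when $s\le m+2$ (Corollary \ref{linear}).

\section{Models}

Let $V$ be a vector space of dimension $n\ge 4$, and $G=G(2,V^\vee)$ the Grassmannian of rank two quotients $V\to\cQ$. A nonzero vector $p\in V$ is a section of $\cQ$, which vanishes along a copy of $G(2,n-1)$. For $n=4$ this is the plane of lines through $p$ in $\PP(V)$.

For general $p_1,\ldots,p_s$ these zero loci are transverse. So $X_s$ is smooth of dimension $2n-4$, and it is the fibre product over $G$ of the $s$ individual blow-ups. The $i$-th of these is the locus in $\PP(\cQ)$ of lines containing the image of $p_i$. Choosing a basis of $\cQ$, we get
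\begin{equation}\label{model}
X_s=\bigl\{(y,[\varphi])\in(\PP^1)^s\times\PP(\Hom(V,\CC^2)),\ \varphi \text{ onto},\ \varphi(p_i)\in y_i\bigr\}\big/PGL_2 .
\end{equation}

Suppose that $n=4$. Over a point where two planes meet, $X_s$ is locally the product of two blown-up affine planes. Blowing up the central fibre $\PP^1\times\PP^1$ gives the same toric variety as blowing up first the point and then the two planes. Hence $X_5$ is the fourfold produced by the blow-ups and contractions of \cite{manivel}.

\medskip\noindent {\it Notations}. Projective spaces parametrize lines. In tensor formulas, a point of a projective space stands for a suitable nonzero vector above it. We identify $\wedge^2\CC^2$ with $\CC$. Thus $v\otimes u\in V\otimes\CC^2$ is the linear form $\varphi\mapsto\varphi(v)\wedge u$ on $\Hom(V,\CC^2)$, and two maps $\varphi_1,\varphi_2$ define a quadratic form $\varphi_1\wedge\varphi_2$ on $V$. A point of $M_{0,d}$ is a $d$-tuple of distinct points of $\PP^1$, the first three being fixed. A \emph{divisor of $X$} is a prime divisor, identified with its valuation of the function field; so it makes sense to ask whether a divisor of one model is a divisor of another.

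\section{The Geiser involution}

In this section $s=2n+1$ and $X=X_s$. Let $U^\vee\subset\CC^s$ be the space of linear relations between the $p_i$, and let $q_1,\ldots,q_s\in U$ be the coordinate forms. These are general vectors in a space of dimension $n+1$, and $\sum p_i\otimes q_i=0$. For $y\in(\PP^1)^s$, let
$$N(y)=\{\varphi:V\to\CC^2,\ \varphi(p_i)\in y_i\},\qquad R(y)=\{\psi:U\to\CC^2,\ \psi(q_i)\in y_i\}.$$
The map
\begin{equation}\label{gale}
y_1\oplus\cdots\oplus y_s\longrightarrow V\otimes\CC^2,\qquad (u_i)\mapsto\sum p_i\otimes u_i,
\end{equation}
has kernel $R(y)$ and cokernel $N(y)^\vee$. Hence $\dim R(y)=\dim N(y)+1$.

Let $\Omega\subset(\PP^1)^s$ be the stable locus, where at most $n$ points coincide. Since $s$ is odd, it is a principal $PGL_2$-bundle over a smooth projective variety. A map of rank one kills at most $n$ of the $p_i$ or of the $q_i$. So for $y\in\Omega$, all the nonzero elements of $N(y)$ and $R(y)$ are surjective. Conversely, $y\in\Omega$ as soon as $N(y)$ contains a surjective map. Consider the projective schemes
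$$\cM_c(V)=\{(y,A)\in\Omega\times G(c,\Hom(V,\CC^2)),\ A\subset N(y)\}/PGL_2,$$
and define $\cM_c(U)$ in the same way with $R(y)$. Then $X=\cM_1(V)$, and we let $X^+=\cM_2(U)$.

\begin{prop}\label{small}
$X^+$ is a smooth projective variety, isomorphic to $X$ in codimension one.
\end{prop}

\proof Let $E$ be $V$ or $U$, and $e$ its dimension. If all the nonzero elements of $A\subset\Hom(E,\CC^2)$ are surjective, then $E\to\Hom(A,\CC^2/y_i)$ is onto, because its transpose is injective. On this open set of pairs $(y,A)$, the equations of $\cM_c(E)$ are therefore a general member of a space of sections generating the bundle $\bigoplus_i\Hom(A,\CC^2/y_i)$. By Bertini, $\cM_c(E)$ is empty or smooth of pure dimension $s-3+c(2e-c)-cs$. This number is $2n-4$ for $\cM_1(V)$ and $\cM_2(U)$, and $2n-8$ for $\cM_2(V)$ and $\cM_3(U)$.

Over the open subset of $\Omega/PGL_2$ where $\dim N(y)\le 1$, both $X$ and $X^+$ map isomorphically onto the degeneracy scheme of \eqref{gale}. The rest of $X$ is dominated by a $\PP^1$-bundle over $\cM_2(V)$, so it has codimension at least three. The rest of $X^+$ is dominated by a $\PP^2$-bundle over $\cM_3(U)$, so it has codimension at least two. \qed

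\begin{prop}\label{geiser}
A base point free subsystem of $|-K_{X^+}|$ defines a generically two-to-one morphism from $X^+$ onto the variety of quadrics of rank at most four in $\PP(U)$ through $q_1,\ldots,q_s$. The covering involution $\iota$ is an isomorphism in codimension one.
\end{prop}

\proof The Grassmannian $G(2,\Hom(U,\CC^2))$ has anticanonical bundle $(\det A^\vee)^{2n+2}$, and $\det\Hom(A,\CC^2/y_i)=\det A^\vee\otimes T_{y_i}\PP^1$. These identifications are equivariant, so adjunction gives $-K_{X^+}=\det A^\vee$.

A pencil $A=\langle\psi_1,\psi_2\rangle$ defines an evaluation map $ev:U\to\CC^2\otimes A^\vee$. Its determinant $\psi_1\wedge\psi_2$ is a quadratic form vanishing at the $q_i$, whose coefficients are invariant sections of $\det A^\vee$. The surjectivity of all the nonzero elements of $A$ means that the image of $ev$ lies in no tangent hyperplane to the quadric of rank one tensors. So this image is the whole space or a non-tangent hyperplane, and $\psi_1\wedge\psi_2$ has rank four or three. In particular our sections have no common zero.

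Conversely, a quadric through the $q_i$ has rank at least three, since two hyperplanes contain at most $2n$ of them. If its rank is three or four, it is the determinant of a map $ev$ as above, and we can choose $y_i$ with $ev(q_i)\in y_i\otimes A^\vee$. The $q_i$ with a given value of $y_i$ lie in a subspace of codimension two, so $y\in\Omega$. This determines the image of the morphism.

Let $X^\circ\subset X^+$ be the open set where $ev$ is onto and kills no $q_i$. The non-surjective maps have codimension $n-2\ge 2$, and for a surjective one, $ev(q_i)=0$ imposes two more conditions on $q_i$. As the $q_i$ are general, $X^+\setminus X^\circ$ has codimension at least two. Now $X^\circ$ parametrizes the surjections $U\to\CC^2\otimes\CC^2$ sending each $q_i$ to a tensor of rank one, modulo $GL_2\times GL_2$. Exchanging the two factors is a regular involution $\iota$ of $X^\circ$. A quadric of rank four has exactly two such determinantal representations, one for each ruling, and $\iota$ exchanges them. \qed

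\medskip
We also view $\iota$ as a birational involution of $X$. If $(y,\varphi)$ is general and $\iota(y,\varphi)=(z,\chi)$, then $ev(q_i)=y_i\otimes z_i$, and therefore
\begin{equation}\label{triple}
\sum_i p_i\otimes y_i\otimes z_i=0 .
\end{equation}

\begin{coro}\label{fanotype}
$X_s$ is of Fano type for every $s\le 2n+1$.
\end{coro}

\proof Let $\Delta^+$ be one half of a smooth member of $|-2K_{X^+}|$, and $\Delta$ its push-forward by the birational map $X^+\dashrightarrow X_s$, which extracts no divisor. Then $\Delta\sim_\QQ -K_{X_s}$ is big. The pair $(X_s,\Delta)$ is crepant to $(X^+,\Delta^+)$, hence klt. Write $\Delta\sim_\QQ\Delta_1+\Delta_2$ with $\Delta_1$ ample and $\Delta_2$ effective. For small $\epsilon>0$, the boundary $(1-\epsilon)\Delta+\epsilon\Delta_2$ has the required properties. \qed

\medskip\noindent {\it Remark}. For $n=4$, the scheme $\cM_2(V)$ consists of two points, given by the two rulings of the quadric surface through $p_1,\ldots,p_9$. These rulings are conics in $\QQ^4$ meeting all nine planes, so that $-K_{X_9}$ is not nef. The map $X_9\dashrightarrow X^+$ replaces the two conics by two planes.

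\section{Seven planes in $\PP^4$}

\subsection{A fibration in quadric surfaces}
Let $N$ be a five-dimensional vector space, and $\Pi_0,\ldots,\Pi_5,\Pi$ seven planes in $\PP(N)$. We assume that they are \emph{transverse}: any two meet at a single point, and no three meet. Let $W_i\subset N^\vee$ be the two-dimensional space of equations of $\Pi_i$. The blow-up of the first six planes is the smooth fourfold
$$Y=\{(\xi,w_0,\ldots,w_5)\in\PP(N)\times\PP(W_0)\times\cdots\times\PP(W_5),\ w_i(\xi)=0\},$$
and the preimage of $\Pi$ in $Y$ is an irreducible surface.

Fix $z=(z_1,\ldots,z_5)\in M_{0,5}$, and consider the following condition.
\begin{itemize}
\item[(A)] The map $W_1\oplus\cdots\oplus W_5\to N^\vee\otimes\CC^2$, $(w_i)\mapsto\sum w_i\otimes z_i$, is bijective.
\end{itemize}
When it holds, each point $t=(w_0,z_0)$ of the quadric surface $T=\PP(W_0)\times\PP^1$ determines vectors $w_i\in W_i$, bilinear in $(w_0,z_0)$, such that
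\begin{equation}\label{rel}
w_0\otimes z_0+w_1\otimes z_1+\cdots+w_5\otimes z_5=0 .
\end{equation}
The six forms $w_i$ satisfy two independent relations, so their common zero locus $L_t\subset\PP(N)$ is not empty. Our second condition is:
\begin{itemize}
\item[(B)] $L_t$ is a point, except for finitely many $t$, for which it is a line.
\end{itemize}
We denote by $T^\circ\subset T$ the open set where $L_t$ is a point.

\begin{lemma}\label{count}
Conditions {\rm (A)} and {\rm (B)} hold when $\Pi_0,\ldots,\Pi_5$ are general.
\end{lemma}

\proof Consider the nonzero solutions of \eqref{rel}, up to scalar, with support $J=\{i,\ w_i\ne0\}$ and with span $\langle w_i\rangle$ of dimension $\rho$. Since $W_i\cap W_j=0$, we have $|J|\ge 3$. Hence the $z_i$, $i\in J$, span $\CC^2$, and $\rho\le|J|-2$.

Forget for a moment that $w_i\in W_i$. The span depends on $\rho(5-\rho)$ parameters, and the $w_i$ inside it on $\rho(|J|-2)-1$ parameters. There is one more parameter $z_0$ if $0\in J$. Each condition $w_i\in W_i$, $i\in J$, has codimension three in $G(2,N^\vee)$. So for general $W_i$, the solutions form a family of dimension at most
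$$(\rho-3)(|J|-\rho)\quad\text{if } 0\in J,\qquad (\rho-3)(|J|-\rho)-1\quad\text{if } 0\notin J.$$
If $0\notin J$, then $\rho\le 3$ and there is no solution, which proves (A). If $0\in J$, there is no solution with $\rho\le 2$ and there are finitely many with $\rho=3$, which proves (B). \qed

\begin{lemma}\label{open}
As $z$ varies subject to {\rm (A)}, the map $(z,t)\mapsto(L_t,w_0,\ldots,w_5)$ identifies the total space of the family of surfaces $T^\circ$ with an open subset of $Y$.
\end{lemma}

\proof For $t\in T^\circ$ the $w_i$ have rank four. None of them vanishes, since the other five would then satisfy two independent relations. So the map is a morphism. The relations between the $w_i$ form a two-dimensional space, which determines $z_0,\ldots,z_5$ up to $PGL_2$. So the map is injective, and an injective morphism between smooth complex fourfolds is an open immersion. \qed

\subsection{The seventh plane}
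Let $r$ be the point $\Pi\cap\Pi_0$. Let
$$\tilde Z=\{(\xi,t)\in\Pi\times T,\ \xi\in L_t\},$$
and let $Z$ be its image in $T$, with the reduced structure.

\begin{lemma}\label{nine}
The image of $Z$ in $\PP(W_0)$ is the zero set of a binary form $\delta$ of degree nine. If $\delta$ has nine simple roots, then $\tilde Z$ consists of nine points $(\xi_j,t_j)$, one over each root. If moreover $\xi_j\ne r$ for all $j$, then the blow-up $S$ of $T$ along $Z$ is isomorphic to the blow-up of $\Pi$ at $r,\xi_1,\ldots,\xi_9$, over any field of definition of the planes and of $z$.
\end{lemma}

\proof The blow-up of $\Pi$ at $r$ is $\{(\xi,w_0),\ w_0(\xi)=0\}=\PP(\cE)$, where $\cE\simeq\cO\oplus\cO(-1)$ is a bundle on $\PP(W_0)$. By \eqref{rel}, the forms $w_1,w_2$ are combinations of $w_0,w_3,w_4,w_5$. So $\tilde Z$ is the set of rank one tensors $\xi\otimes z_0$ killed by
$$\mu:\cE\otimes\CC^2\longrightarrow\cO(1)^{\oplus 3},\qquad \xi\otimes z_0\mapsto(w_3(\xi),w_4(\xi),w_5(\xi)).$$
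The maximal minors of $\mu$ form a section $\kappa$ of $\cE\otimes\CC^2\otimes\cO(5)$, and we let $\delta=\det\kappa\in H^0(\cO(9))$.

Where $\mu$ has rank three, $\kappa$ spans its kernel. Elsewhere $\kappa$ vanishes, and the kernel has dimension at least two, so it contains a tensor of rank one. This proves the first claim.

At a simple root of $\delta$, the tensor $\kappa$ is nonzero of rank one, which gives the second claim. Near such a root, the map $\kappa:\cE^\vee(-5)\to\cO^{\oplus 2}$ has the form $\mathrm{diag}(1,x)$, with $x$ a local parameter. The induced birational map $\PP(\cE)=\PP(\cE^\vee)\dashrightarrow T$ is therefore the composition of the elementary transformations at the $\xi_j$, and its inverse is centred at the $t_j$. \qed

\medskip
We call the configuration $(\Pi_0,\ldots,\Pi_5,\Pi,z)$ \emph{good} if the planes are transverse, if (A) and (B) hold, and if moreover:
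\begin{itemize}
\item[(C)] $\delta$ has nine simple roots, and the points $\xi_j$ lie on a unique cubic $D\subset\Pi$, which is smooth and does not contain $r$;
\item[(D)] the line bundle $\cL=\cO_D(3)(-\sum\xi_j)$ is not torsion of order at most $12$;
\item[(E)] the differential with respect to $z$ of the $j$-invariant of $D$ is not zero.
\end{itemize}
Goodness is a Zariski open condition. We will see in the next section that it is not empty.

\subsection{The obstruction}
Let $X$ be a smooth projective rational variety. Suppose that $\CC(X)=k_0(\PP^4)$, where $k_0$ is a purely transcendental extension of $\CC$, and that seven planes in $\PP^4$ are given over $k_0$. Let $k=k_0(M_{0,5})$, let $z$ be the generic point of $M_{0,5}$, and suppose that the resulting configuration over $k$ is good. By Lemma \ref{open}, the $k$-surfaces $T$ and $S$ have function field $\CC(X)$.

\begin{prop}\label{criterion}
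Assume that the following are divisors of $X$:
\begin{itemize}
\item[(a)] the divisors of $Y$, and the exceptional divisor of the blow-up of $\Pi$;
\item[(b)] the exceptional curves of $S$ over the points of $Z\setminus T^\circ$.
\end{itemize}
Then $-K_X$ is not pseudoeffective, and the pseudoeffective cone of $X$ is not polyhedral.
\end{prop}

\proof By (B) and Lemma \ref{open}, every curve of $T$ is a divisor of $Y$. A closed point of $Z\cap T^\circ$ is a point of codimension two of $Y$ lying over $\Pi$, so it is the generic point of the preimage of $\Pi$. Hence every divisor of $S$ is a divisor of $X$.

Forgetting the other divisors of $X$ preserves linear equivalence. Since $X$ is rational, we get a linear map $N^1(X)\to N^1(S)$. It sends $K_X$ to $K_S$, and the effective cone onto the effective cone. So it is enough to prove both statements for $S$.

We first check that $\cL$ is not torsion. Otherwise it has order $d\ge 13$, and $(\mathrm{Pic}^0(D),\cL)$ is a $k$-point of the modular curve $X_1(d)$, which has positive genus. Since $k$ is purely transcendental over $\CC$, this point is constant, contradicting (E).

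Denote again by $D$ the strict transform of the cubic in $S$. It is nef, $D^2=0$, and its normal bundle is $\cL$. Therefore
\begin{equation}\label{rigid}
|mD|=\{mD\}\qquad\text{for all } m\ge 1 .
\end{equation}

We have $-K_S=D-E_r$, where the exceptional curve $E_r$ over $r$ is disjoint from $D$. Suppose that $-K_S$ is pseudoeffective. As $K_S\cdot D=0$, the positive part of its Zariski decomposition is orthogonal to $D$, hence a rational multiple of $D$ by the Hodge index theorem. So $m(D-E_r)$ is effective for some $m>0$, contradicting \eqref{rigid}.

Suppose now that the pseudoeffective cone of $S$ is polyhedral; we argue as in \cite{cltu}. This cone contains the positive cone, whose only supporting hyperplane at $D$ is $D^\perp$. So $D$ lies on exactly one facet, cut out by $D^\perp$, and in its relative interior. This facet has dimension $\rho(S)-1\ge2$, so its extremal rays are not proportional to $D$. By the Hodge index theorem they have negative square, hence they are spanned by curves. A multiple of $D$ is then linearly equivalent to a sum of negative curves, contradicting \eqref{rigid} again. \qed

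\section{Ten points on a quadric surface}

In this section and the next one, $n=4$. We denote nine general points of $\PP(V)$ by $a_1,a_2,a_3,p_0,\ldots,p_5$, and by $Q$ the unique quadric surface through them, which is smooth. Fix three distinct points $y_1,y_2,y_3\in\PP^1$ and let
$$N=\{\varphi\in\Hom(V,\CC^2),\ \varphi(a_l)\in y_l\},\qquad N^\vee=(V\otimes\CC^2)/\langle a_l\otimes y_l\rangle .$$
This space has dimension five. A general $v\in V$ defines a plane $\Pi(v)=\{\varphi(v)=0\}$ in $\PP(N)$, with equations $v\otimes\CC^2$, and $[v]$ can be recovered from this plane. We let $\Pi_i=\Pi(p_i)$.

\subsection{Five lines}
The maps of rank one in $\PP(N)$ form four lines. One of them consists of the maps that kill $a_1,a_2,a_3$. The other three are the lines $\ell_l$ of maps with image $y_l$; they are disjoint and span $\PP(N)$.

A line $\langle\varphi_1,\varphi_2\rangle$ meets $\Pi(v)$ exactly when the quadratic form $\varphi_1\wedge\varphi_2$ vanishes at $v$. We will need the following observation, valid for any $n$:
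\begin{equation}\label{zero}
\text{if } \varphi_1\wedge\varphi_2=0,\text{ then } \varphi_1 \text{ and }\varphi_2 \text{ have the same one-dimensional image.}
\end{equation}
Indeed, if one of them were surjective, its two coordinates would be coprime and the other map would be proportional to it. So $\varphi_i=\lambda_i\otimes u_i$, and then $u_1\wedge u_2=0$.

\begin{lemma}\label{five}
Exactly five lines $\ell_1,\ldots,\ell_5$ meet all the planes $\Pi_0,\ldots,\Pi_5$. Up to projective equivalence, these are six general planes of $\PP(N)$.
\end{lemma}

\proof A line meets the six planes if and only if $\varphi_1\wedge\varphi_2$ vanishes at our nine points. If this form is zero, the line is $\ell_1$, $\ell_2$ or $\ell_3$ by \eqref{zero}. Otherwise $(\varphi_1,\varphi_2)$ is one of the two determinantal representations of $Q$, and the conditions $\varphi(a_l)\in y_l$ fix the identification of the target with $\CC^2$ up to scalar. We get two more lines $\ell_4,\ell_5$, along which $\ker\varphi$ describes the two rulings of $Q$.

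Now consider the map $PGL(N)\times\PP(V)^6\dashrightarrow G(3,N)^6$ sending $(g,v_0,\ldots,v_5)$ to the planes $g\Pi(v_i)$. On the fibre over $(\Pi_0,\ldots,\Pi_5)$, the element $g$ determines the $v_i$, and it sends $\ell_1,\ell_2,\ell_3$ to three of the five lines. The stabilizer of three disjoint lines spanning $\PP^4$ has dimension $24-18=6$. So the image has dimension at least $42-6=36$, and the map is dominant. \qed

\subsection{A cubic surface and a twisted cubic}

\begin{prop}\label{good}
Let $p$ be a general point of $Q$, let $\Pi=\Pi(p)$, and let $z\in M_{0,5}$ be general. Then the configuration $(\Pi_0,\ldots,\Pi_5,\Pi,z)$ is good.
\end{prop}

\proof No four of the ten points are coplanar. So two of the planes, $\Pi(v)$ and $\Pi(v')$, meet only at the map with kernel $\langle v,v'\rangle$, and the planes are transverse. Conditions (A) and (B) follow from Lemmas \ref{count} and \ref{five}.

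By Lemma \ref{open}, $Z\cap T^\circ$ lies in a general fibre of a map from a surface to $M_{0,5}$. So $Z$ is finite and $\delta\ne0$. We are going to exhibit its nine roots.

\smallskip\noindent {\it Five points}. For $1\le j\le 5$, the line $\ell_j$ meets $\Pi$ at a point $\xi_j$, because $p\in Q$. Choose nonzero forms $w_i\in W_i$ vanishing on $\ell_j$. The plane $w_0\otimes\CC^2$ and the five vectors $w_i\otimes z_i$ lie in the six-dimensional space $\ell_j^\perp\otimes\CC^2$. So they are linked by a linear relation, which must involve $w_0$ by (A). Hence $\ell_j\subset L_t$ for some $t$, and $(\xi_j,t)\in\tilde Z$.

\smallskip\noindent {\it The cubic surface}. For general $b\in Q$, let $\varphi_b\in\Pi$ be the map with kernel $\langle p,b\rangle$. The birational map $b\mapsto\varphi_b$ is the projection $Q\dashrightarrow\PP(V/p)$, followed by the quadratic Cremona transformation centred at $a_1,a_2,a_3$. Indeed, normalize the vectors $y_l$ so that $y_1+y_2+y_3=0$. If $\varphi\in\Pi$ is given by $\varphi(a_l)=c_ly_l$, then its kernel is spanned by $p$ and $\sum a_l/c_l$.

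Let $\Sigma$ be the blow-up of $Q$ at $a_1,a_2,a_3,p_0,p$, a smooth cubic surface. Then $\Sigma\to\Pi$ is the blow-up of $r,\xi_1,\ldots,\xi_5$. The exceptional curve over $p_0$ is contracted to $r$. The three conics through $p$ and two of the $a_l$ are contracted to $\xi_1,\xi_2,\xi_3$. The two lines of $Q$ through $p$ are contracted to $\xi_4,\xi_5$.

\smallskip\noindent {\it Four more points}. Take the basis of $H^0(Q,\cO(2))$ dual to our nine points, and let $G_0,\ldots,G_5$ be its elements corresponding to $p_0,\ldots,p_5$. For $x\in Q$, the tensor $x\otimes x-\sum_iG_i(x)\,p_i\otimes p_i$ is a combination of the $a_l\otimes a_l$. Apply $\mathrm{id}\otimes\varphi_b$, for $x=p$ and for $x=b$. The forms $w_i=p_i\otimes\varphi_b(p_i)\in W_i$ vanish at $\varphi_b$, and we find that
$$\sum_{i=0}^5w_i\otimes\bigl(G_i(p),G_i(b)\bigr)=0\qquad\text{in } N^\vee\otimes\CC^2 .$$
Let $g_i=G_i/G_i(p)$. We conclude that, for $b$ in a dense open subset of $Q$ independent of $z$, the point $\varphi_b$ lies in the image of $\tilde Z$ as soon as $(g_1(b),\ldots,g_5(b))$ is projectively equivalent to $z$.

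The sections $g_1,\ldots,g_5$ span the quadric sections of $Q$ through $a_1,a_2,a_3,p_0$. So $b\mapsto(g_i(b))$ induces the anticanonical embedding
$$\Sigma\subset\PP^3=\PP\bigl(\CC^5/\CC(1,\ldots,1)\bigr),$$
and sends $p_1,\ldots,p_5$ to the five coordinate points. Choose an affine coordinate on $\PP^1$ for which the $z_i$ are finite. The tuples projectively equivalent to $z$ describe the twisted cubic $\Gamma$ parametrized by $x\mapsto\bigl(1/(x-z_i)\bigr)_{i}$. This is the classical identification of $M_{0,5}$ with the family of twisted cubics through five points \cite{kapranov}. Write
$$\Gamma\cap\Sigma=\{p_1,\ldots,p_5,b_1,b_2,b_3,b_4\}.$$

For $c\le 6$, the twisted cubics through $c$ points in linearly general position form an irreducible family of dimension $12-2c$. So the variety of twisted cubics with $c$ distinct marked points on $\Sigma$ is irreducible, and it dominates both $\Sigma^c$ and the space of twisted cubics. Since $p_1,\ldots,p_5$ and $z$ are general, $\Gamma$ is a general twisted cubic, and any six of its nine points on $\Sigma$ are general.

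In particular, the previous criterion applies to each $b_j$, and the points $\xi_{5+j}=\varphi_{b_j}$ are four general points of $\Pi$. The nine points $\xi_j$ thus lie on distinct lines through $r$, and account for nine distinct roots of $\delta$.

Let $\Sigma'\subset\PP^4$ be the quartic del Pezzo surface obtained by blowing up $\Pi$ at $\xi_1,\ldots,\xi_5$. The cubics through the nine points are the hyperplane sections of $\Sigma'$ through $b_1,\ldots,b_4$. So there is only one, $D$, it is a general hyperplane section, and the $b_j$ are general points on it. This proves (C) and (D).

\smallskip\noindent {\it Variation of the cubic}. To prove (E), it is enough to show that $j(D)$ is not constant along one boundary curve of $\overline{M}_{0,5}$. Let $z_1$ and $z_2$ collide. Then $\Gamma$ degenerates to the union of the line $p_1p_2$ and a conic in the plane $P=\langle p_3,p_4,p_5\rangle$ \cite{kapranov}. This conic moves in the pencil through $p_3,p_4,p_5$ and the point $o=p_1p_2\cap P$. One residual point, say $b_1$, is the third point of $\Sigma$ on the line. Since this line is general, $(b_1,o)$ is a general point of $\Sigma\times P$.

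The other three points move on the elliptic curve $C=P\cap\Sigma$. Since $\Sigma$ is the projection of $\Sigma'$ from $r$, the curve $C$ is cut out on $\Sigma'$ by a general hyperplane $H$ through $r$. The conics through $p_3,p_4,p_5$ cut out on $C$ a general complete linear system of degree three. This system is also cut out by the planes of $H$ through a general point $b'\in C$. The conics through $o$ form a general pencil in it, which corresponds to the planes containing a general line $\lambda\subset H$ through $b'$.

Thus $D$ moves in the pencil of hyperplane sections of $\Sigma'$ containing the plane $\langle b_1,\lambda\rangle$. As the data vary, this is a general plane through two general points of $\Sigma'$, hence a general plane of $\PP^4$. The pencil is therefore a Lefschetz pencil. It has nodal members, so $j(D)$ is not constant. \qed

\section{The tenth plane}

We keep the notations of the previous section, but now $p$ is a general point of $\PP(V)$. Let $X_9$ be defined by the $a_l$ and the $p_i$, and let $X_{10}$ be obtained by adding $p$. We take $k_0=\CC$ and $z$ generic. The conditions that we use are constructible in the points and $z$. So if they hold for general values of all these parameters, they hold for general points and generic $z$. In particular the configuration is good, by Proposition \ref{good} and openness.

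By \eqref{model}, the open subset of $X_9$ where the three lines attached to $a_1,a_2,a_3$ are distinct is the complement in $Y$ of the preimage of the maps of rank one. These form four lines, none of which is contained in a plane $\Pi_i$, so their preimage has codimension at least two. Moreover $X_{10}\to X_9$ is the blow-up of the locus $\varphi(p)=0$. Hence condition (a) of Proposition \ref{criterion} holds for $X_{10}$. For condition (b) we use the Geiser involution.

\begin{lemma}\label{three}
The exceptional curves of $S$ over the points of $Z\setminus T^\circ$ are divisors of $X_9$.
\end{lemma}

\proof The finitely many lines $L_t$, for $t\notin T^\circ$, do not depend on $p$. Such a line meets $\Pi(p)$ for general $p$ only if its quadratic form is zero. So by \eqref{zero}, if $t\in Z\setminus T^\circ$, then $L_t=\ell_l$ for some $l\le 3$.

Take a general point of $X_9$, with lines $y_l$ at the $a_l$ and $u_i$ at the $p_i$. Let its image by $\iota$ be given by a map $\chi$, with lines $z'_l$ at the $a_l$ and $z_i$ at the $p_i$. Relation \eqref{triple} reads
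\begin{equation}\label{triple2}
\sum_{l=1}^3a_l\otimes y_l\otimes z'_l+\sum_{i=0}^5p_i\otimes u_i\otimes z_i=0 .
\end{equation}
In $N^\vee\otimes\CC^2$ this becomes \eqref{rel}, with $w_i=p_i\otimes u_i$. So $z_0,\ldots,z_5$ are the same functions as in Lemma \ref{open}.

Let $N'=\{\chi,\ \chi(p_i)\in z_i\text{ for }1\le i\le5\}$. This space has dimension three and all its nonzero elements are surjective. A general $v\in V$ is killed by a unique point of $\PP(N')$, and the resulting map $\PP(V)\dashrightarrow\PP(N')$ is dominant. So $p_0,a_1,a_2,a_3$ define four points $e_0,e_1,e_2,e_3\in\PP(N')$ in general position. By \eqref{model}, in the target of $\iota$ the generic fibre of the map to $(z_1,\ldots,z_5)\in M_{0,5}$ is the blow-up $T'$ of $\PP(N')$ at these four points. By Propositions \ref{small} and \ref{geiser}, all the curves of $T'$ are divisors of the original $X_9$.

Let us compute the birational map $T'\dashrightarrow T$. The linear forms $m_0=p_0\otimes z_0$ and $m_l=a_l\otimes z'_l$ on $N'$ are equations of the lines joining $\chi$ to $e_0$ and to $e_l$. In particular $z_0$ is given by the pencil of lines through $e_0$. By \eqref{triple2},
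$$u_0\otimes m_0+y_1\otimes m_1+y_2\otimes m_2+y_3\otimes m_3=0 .$$
This says that $(u_0,y_1,y_2,y_3)$ and $(m_0,m_1,m_2,m_3)$ are Gale dual quadruples on projective lines, so they have the same cross-ratio. Hence $u_0$ is given by the pencil of conics through $e_0,\ldots,e_3$, and it takes the value $y_l$ on the conic containing the line $e_0e_l$. Consequently $T'\to T$ is the blow-up of three points $\tau_1,\tau_2,\tau_3$, with exceptional curves the lines $e_0e_l$.

Finally suppose that $L_t=\ell_l$. The forms $w_i$ attached to $t$ vanish on $\ell_l$, so $w_i=c_i\,p_i\otimes y_l$, with $c_0\ne0$. By \eqref{rel}, we have
$$\sum_ic_i\,p_i\otimes y_l\otimes z_i=\sum_{h=1}^3a_h\otimes y_h\otimes\zeta_h$$
for some vectors $\zeta_h\in\CC^2$. Reducing the middle factor modulo $y_l$ shows that $\zeta_h=0$ for $h\ne l$. So $c_0\,p_0\otimes z_0=a_l\otimes\zeta_l$ in $N'^\vee$, which means that $z_0$ corresponds to the line $e_0e_l$. Thus $t=\tau_l$, and the exceptional curve over $t$ is a curve of $T'$. \qed

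\medskip\noindent {\it Proof of the Theorem for $n=4$}. By Corollary \ref{fanotype}, (1) implies (2), which implies (3) and (5); and (3) implies (4). If $s\ge10$, all the divisors of $X_{10}$ are divisors of $X_s$. So Proposition \ref{criterion} applies to $X_s$, and both (4) and (5) fail. \qed

\section{Higher dimensions}

\noindent {\it Proof of the Theorem for $n\ge5$}. As above, we only need to check the hypotheses of Proposition \ref{criterion} for $X_{2n+2}$. Let $d=2n-5$, and denote the points by $a_1,\ldots,a_d,p_0,\ldots,p_5,p$. For $y\in M_{0,d}$, let
$$N=\{\varphi\in\Hom(V,\CC^2),\ \varphi(a_l)\in y_l\text{ for }1\le l\le d\},$$
and define $\Pi_i=\Pi(p_i)$ and $\Pi=\Pi(p)$ as before.

Let $V_4\subset V$ be a general four-dimensional subspace containing $a_1,a_2,a_3$, and let $N_4$ be the five-dimensional space attached to it in section 5. The kernel of the restriction $N\to N_4$ is defined in $\Hom(V/V_4,\CC^2)$ by $d-3=2(n-4)$ conditions. For general data it is zero: this can be checked when $a_4,\ldots,a_d$ form two bases of $V/V_4$, with $y_l=0$ on the first and $y_l=\infty$ on the second. Since $\dim N\ge5$, we get $N\simeq N_4$.

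By specializing $p_0,\ldots,p_5,p$ into $V_4$, we therefore obtain the configuration of Proposition \ref{good}. By openness, the configuration is good for general points and generic $(y,z)$.

Let $k_0=\CC(M_{0,d})$. By \eqref{model}, the generic fibre of $X_{2n+1}\dashrightarrow M_{0,d}$ is the complement in $Y$ of the preimage of the maps of rank one. Such a map kills at least $d-1\ge n-1$ of the $a_l$. It cannot kill them all, so its image is one of the $y_l$, and there are only finitely many such maps in $\PP(N)$. The fibres of $Y\to\PP(N)$ have dimension at most two, so condition (a) follows.

Finally, by \eqref{zero} no line of $\PP(N)$ has zero quadratic form. So for general $p$ the plane $\Pi$ misses the finitely many lines $L_t$. Hence $Z\subset T^\circ$, and condition (b) is empty. \qed

\begin{coro}\label{linear}
Let $m\ge4$. The successive blow-up of $\PP^m$ along $s$ general linear subspaces of codimension two is of Fano type if $s\le m+2$. If $s\ge m+3$, its anticanonical class is not pseudoeffective and its pseudoeffective cone is not polyhedral.
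\end{coro}

\proof Suppose that $s\ge m+3$. The projections from $m-4$ of the subspaces define a map to $(\PP^1)^{m-4}$. Its generic fibre is a $\PP^4$, on which seven other subspaces cut out general planes. These form a good configuration by Proposition \ref{good} and openness. Since $\Pi$ is general, it misses the lines $L_t$, and Proposition \ref{criterion} applies.

Suppose that $s\le m+2$. Let $n=2m+2$ and $d=3m+3$, so that $d+s\le2n+1$. Denote $d+s$ general vectors of $V$ by $a_1,\ldots,a_d,p_1,\ldots,p_s$, and define $N$ as above for general $y\in M_{0,d}$. Then $\dim N=m+1$ and the evaluation $V\to\Hom(N,\CC^2)$ is bijective. Indeed this holds when $V=(\CC^2)^{m+1}$, with three pairwise independent vectors $a_l$ in each summand. So the $p_i$ define general subspaces of codimension two of $\PP(N)$.

As $d-1\ge n$, the space $N$ contains no map of rank one. By \eqref{model}, the open subset of $X_{d+s}$ where $y_1,\ldots,y_d$ are distinct is proper over $M_{0,d}$, and its general fibre is the blow-up of $\PP(N)$ along these subspaces. Restricting to this fibre a boundary given by Corollary \ref{fanotype}, we see that it is of Fano type. \qed

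\medskip
The hypothesis $m\ge4$ is needed, since the blow-up of $\PP^3$ along six general lines is weak Fano \cite{dpu}.

\medskip\noindent {\it Question}. We have only considered planes of one family in $\QQ^4$. Which blow-ups along general planes taken from both families are Mori dream spaces?

\begin{thebibliography}{99}

\bibitem{am} C. Araujo, A. Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, Proc. London Math. Soc. \textbf{113} (2016), 445--473.

\bibitem{br} P. Belmans, M. Reineke, \emph{Fano 4-fold quiver moduli from subspace quivers}, arXiv:2607.12895.

\bibitem{bchm} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{casagrande} C. Casagrande, \emph{Towards the classification of Fano 4-folds with $b_2\ge7$}, arXiv:2508.21207.

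\bibitem{cltu} A.-M. Castravet, A. Laface, J. Tevelev, L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, arXiv:2009.14298.

\bibitem{ct} A.-M. Castravet, J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498.

\bibitem{dpu} O. Dumitrescu, E. Postinghel, S. Urbinati, \emph{Cones of effective divisors on the blown-up $\PP^3$ in general lines}, arXiv:1512.09005.

\bibitem{ep} D. Eisenbud, S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem{ht} S. Hosono, H. Takagi, \emph{Double quintic symmetroids, Reye congruences, and their derived equivalence}, arXiv:1302.5883.

\bibitem{kapranov} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem{manivel} L. Manivel, \emph{A four-dimensional cousin of the Segre cubic}, Rev. Mat. Iberoam. \textbf{40} (2024), 1089--1114.

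\bibitem{masamura} Y. Masamura, \emph{Fano blowups of Grassmannians along sub-Grassmannians}, arXiv:2611.19973.

\bibitem{mukai} S. Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343 (2001).

\bibitem{secci} S. A. Secci, \emph{The blow-up of the cubic fourfold along eight planes is Fano}, arXiv:2610.25532.

\end{thebibliography}

\end{document}
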